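\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\edim}{edim}
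\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Multiplicity and embedding dimension of generic singularities]
{The multiplicity and the embedding dimension\\
of generic normal surface singularities\\ with arbitrary link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{normal surface singularities, resolution graphs, generic analytic structure,
maximal ideal cycle, base points, multiplicity, embedding dimension, Edmonds' problem}
\subjclass[2020]{Primary 32S05, 32S25, 14B05; Secondary 14B07, 13H15, 68Q17}

\begin{document}

\begin{abstract}
Fix the dual graph of a good resolution of a complex normal surface singularity. The graph may
contain cycles and curves of any genus. We give a formula, in terms of the graph, for the
multiplicity of the generic singularity of this topological type. More generally, we determine the
base points and the multiplicity of every ideal of its divisorial filtration. For rational homology
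sphere links the formula is a theorem of Nagy and N\'emethi.

The embedding dimension behaves differently. Already on a class of graphs with rational curves,
valencies at most three and self-intersections at least $-4$, computing the generic embedding
dimension is polynomial time equivalent to Edmonds' problem on the rank of symbolic matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,o)$ be a complex normal surface singularity with maximal ideal $\fm$. Let $\tX\to X$ be a
good resolution with exceptional curve $E=\sum_{v\in\cV}E_v$ and dual graph $\Gamma$. We write $L$
for the lattice of cycles supported on $E$, and $\chi(l)=-(l,l+K)/2$ for the Riemann--Roch function
on $L$. Both are determined by $\Gamma$.

The two basic invariants of the local ring are the multiplicity $\mult(X,o)$ and the embedding
dimension $\edim(X,o)=\dim\fm/\fm^2$. They can be read from $\Gamma$ for rational singularities
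(Artin \cite{Artin}) and for minimally elliptic ones (Laufer \cite{La77}). In general they vary with
the analytic structure. Laufer's deformation theory \cite{La73} gives a meaning to the
\emph{generic} analytic structure on $\Gamma$, and one asks for the values of the invariants on this
structure.

Nagy and N\'emethi studied this problem when the link is a rational homology sphere, that is, when
$\Gamma$ is a tree and all the $E_v$ are rational. Using their theory of Abel maps, they determined
the geometric genus, the Hilbert function of the divisorial filtration and the maximal ideal cycle in
\cite{NNII}, and the base points and the multiplicity in \cite{NNmult}. For the other links we know
of no earlier general formula for the multiplicity. For the embedding dimension we know of none even
for rational homology spheres; its dependence on the moduli in the weighted homogeneous case was
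analysed by N\'emethi and Okuma \cite{NO}.

In this article we solve the multiplicity problem for every topological type, and we identify an
obstacle to a comparable solution for the embedding dimension.

\subsection{The multiplicity}\label{ss:intmult}
For a cycle $l>0$ set
$$\chi^*(l):=\min\{\chi(l')\,:\,l'\in L,\ l'\geq l\}.$$
The minimum is attained by finitely many cycles. Since
$\chi(\max\{l_1,l_2\})+\chi(\min\{l_1,l_2\})\leq\chi(l_1)+\chi(l_2)$, there is a largest one, which
we denote by $\overline l$. Put
$$\cS_\Gamma:=\{l>0\,:\,\overline l=l\},\qquad Z_\Gamma:=\overline E\in\cS_\Gamma.$$
For $l\in\cS_\Gamma$ define
$$B(l):=\{v\in\cV\,:\,\chi^*(l+E_v)=\chi(l)+1\},\qquad
t_v(l):=\mbox{the $E_v$--coefficient of }\ \overline{l+E_v}-l.$$
All of these are combinatorial. On the analytic side we have the ideals
$\cF(l):=H^0(\tX,\cO_{\tX}(-l))$ of $\cO_{X,o}$, among them $\cF(E)=\fm$.

\begin{theorem}\label{th:A}
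Let $\Gamma$ be an arbitrary good resolution graph, and let the analytic structure be generic
(Definition \ref{def:generic}). For $l>0$ the bundle $\cO_{\tX}(-l)$ has no fixed components exactly
when $l\in\cS_\Gamma$, and $\cF(l)=\cF(\overline l)$. For $l\in\cS_\Gamma$ the following hold.

(a) The base points of $\cO_{\tX}(-l)$ are smooth points of $E$. The curve $E_v$ carries
$-(l,E_v)$ of them if $v\in B(l)$, and none otherwise.

(b) At a base point on $E_v$ the base ideal is $(x^{t_v(l)},y)$, in suitable coordinates with
$E=\{x=0\}$.

(c) The Hilbert--Samuel multiplicity of $\cF(l)$ is $-(l,l)-\sum_{v\in B(l)}t_v(l)\,(l,E_v)$.

In particular,
\begin{equation}\label{eq:mult}
\mult(X,o)=-(Z_\Gamma,Z_\Gamma)-\sum_{v\in B(Z_\Gamma)}t_v(Z_\Gamma)\,(Z_\Gamma,E_v).
\end{equation}
\end{theorem}

The expression (\ref{eq:mult}) is the one found in \cite{NNmult} for rational homology spheres. What
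is new is that it holds with no restriction on the link.

\subsection{The embedding dimension}
\emph{Edmonds' problem} \cite{Edmonds} asks for the rank, over the field of rational functions, of a
matrix whose entries are affine linear polynomials with integer coefficients. It is a basic case of
polynomial identity testing.

Let $\cG$ be the class of graphs in which every $E_v$ is rational, has valency $\leq3$ and satisfies
$(E_v,E_v)\geq-4$, and for which $Z_\Gamma=E$ and $(E,E_v)=0$ for all $v\in B(E)$. By Theorem
\ref{th:A}, the last two conditions say that $\fm\cO_{\tX}=\cO_{\tX}(-E)$ for the generic structure.
So on $\cG$ the multiplicity is just $-(E,E)$.

\begin{theorem}\label{th:B}
Computing the embedding dimension of the generic singularity with a given graph $\Gamma\in\cG$ is
polynomial time equivalent to Edmonds' problem.

More precisely, from a matrix $A$ of integral affine linear polynomials one constructs in polynomial
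time a graph $\Gamma\in\cG$ and an integer $N$ such that the generic singularity with graph $\Gamma$
satisfies
$$\edim(X,o)=N+\dim\ker A.$$
Conversely, from $\Gamma\in\cG$ one constructs in polynomial time such a pair $(A,N)$.
\end{theorem}

Suppose that on $\cG$ the embedding dimension were the maximum of a polynomial time computable
expression, taken over cycles, chains of cycles or any other objects of polynomial size. Then the
vanishing of a symbolic determinant would be an NP property. By Kabanets and Impagliazzo \cite{KI},
this would prove that NEXP has no Boolean circuits of polynomial size or that the permanent has no
arithmetic formulae of polynomial size. Theorem \ref{th:B} does not exclude such a formula, but it
shows what finding one would involve. The graphs that we construct contain cycles, and we leave the
embedding dimension for rational homology sphere links open.

\subsection{The method}
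The proof of Theorem \ref{th:A} is infinitesimal and does not use Abel maps. A function $f\in\fm$
vanishes to positive order along each $E_v$. Hence, at a general point of $E_v$, the logarithmic
derivatives of $f$ generate the same sheaf as $f$ does. Regluing $\tX$ near such a point therefore
moves $f$ in any prescribed first order direction. For the generic structure all these motions must be
unobstructed and must preserve the base points, and this forces the result.

Regluing was used in \cite{NNII} to vary the bundles $\cO_{\tX}(-l)$. The pattern of the argument is
that of the first order proof of Petri's statement for pencils on a general curve \cite{AC}.

Section \ref{s:prel} contains the deformation theory. Theorem \ref{th:A} is proved in sections
\ref{s:filt} and \ref{s:base}, and illustrated in section \ref{s:ex}. Theorem \ref{th:B} is proved in
section \ref{s:edim}, with an elementary lemma postponed to the Appendix.

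\section{Preliminaries}\label{s:prel}

\subsection{Notations and standard facts}\label{ss:not} (See \cite{Nbook}.)
The curves $E_v$ are smooth, of genus $g_v$, and $E$ has normal crossings. We regard $\tX$ as a germ
along $E$, and we abbreviate $\cO_{\tX}(-l)$ to $\cO(-l)$. The $E_v$--coefficient of $l$ is $l_v$,
cycles are ordered coefficientwise, and $p_g=h^1(\cO_{\tX})$.

For $l>0$ put $\fh(l):=\dim\cO_{X,o}/\cF(l)$. The sequence $0\to\cO(-l)\to\cO_{\tX}\to\cO_l\to0$ gives
\begin{equation}\label{eq:h}
\fh(l)=p_g+\chi(l)-h^1(\cO(-l)).
\end{equation}
Let $\cS_{an}$ be the set of cycles $l>0$ for which $\cO(-l)$ has no fixed components. These are the
exceptional parts of the divisors of the nonzero functions in $\fm$. They form a semigroup, and all
their coefficients are positive. For any $l>0$, the orders of a general element of $\cF(l)$ define a
cycle $s(l)\in\cS_{an}$. It is the largest cycle $l'$ with $\cF(l')=\cF(l)$.

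We call a cycle $Z\geq E$ \emph{adapted} to $l$ if $(l+Z+K,E_v)\leq0$ for all $v$. In this case
$H^1(\cO(-l-Z))=0$ for every analytic structure, by the Grauert--Riemenschneider--Laufer vanishing
theorem. Hence
\begin{equation}\label{eq:adapted}
\cF(l)\to H^0(\cO_Z(-l))\ \mbox{ is onto,}\qquad H^1(\cO(-l))=H^1(\cO_Z(-l)).
\end{equation}
Any finite set of cycles has a common adapted $Z$, which depends only on $\Gamma$ and on that set.

Finally, if an $\fm$--primary ideal pulls back to $\cO(-l)$ on some resolution, then its multiplicity
is $-(l,l)$, cf.\ \cite{Wag,Nbook}.

\subsection{Review of deformations of the resolution}
A \emph{family with graph $\Gamma$} is a holomorphic submersion $\mathcal X\to T$ onto a complex
manifold, together with a relative normal crossing divisor $\cE=\bigcup_v\cE_v$, proper over $T$, all
of whose fibres $(\tX_t,E_t)$ have graph $\Gamma$. By Grauert's criterion each $\tX_t$ resolves a
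normal surface germ.

Let $\Theta:=\Theta_{\tX}(-\log E)$ be the sheaf of vector fields tangent to $E$. Where $E=\{x=0\}$,
it has the basis $x\partial_x,\partial_y$. The pair $(\mathcal X,\cE)$ is locally trivial over $T$, so
at each $t$ there is a Kodaira--Spencer map $T_tT\to H^1(\tX_t,\Theta)$. The family is \emph{complete}
if this map is onto for all $t$. These deformations are unobstructed, and every good resolution is a
fibre of a complete family \cite{La73,Wahl}.

\begin{definition}\label{def:generic}
A statement holds for the \emph{generic analytic structure} on $\Gamma$ if, in every complete family
with graph $\Gamma$, it holds for all $t$ outside a countable union of nowhere dense subsets of $T$.
\end{definition}

The countable union appears only because we treat all cycles at once. For a single cycle, in
particular for (\ref{eq:mult}), the proofs give a dense open subset of $T$.

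From now on we fix a complete family. By (\ref{eq:adapted}), each function
$t\mapsto h^1(\tX_t,\cO(-l))$ is upper semicontinuous, hence locally constant on a dense open set. Let
$T^\circ$ be the intersection of these open sets over all $l>0$.

\subsection{First order regluing}\label{ss:first}
Fix $t\in T^\circ$, write $\tX=\tX_t$, and let $Z\geq E$. Logarithmic vector fields preserve every
sheaf $\cO(-l)$, and $\Theta(-Z)$ maps $\cO(-l)$ into $\cO(-l-Z)$. Therefore
$\Theta_Z:=\Theta\otimes\cO_Z$ acts on $\cO_Z(-l)=\cO(-l)/\cO(-l-Z)$.

Let $Q$ be a finite set of smooth points of $E$, and let $\theta$ consist of a meromorphic germ of
$\Theta_Z$ at each point of $Q$. For $s\in H^0(\cO_Z(-l))$, a \emph{$\theta$--variation} of $s$ is a
meromorphic section $\sigma$ of $\cO_Z(-l)$, holomorphic outside $Q$, such that $\sigma-\theta(s)$ is
holomorphic at the points of $Q$.

\begin{lemma}\label{lem:first}
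Let $Z$ be adapted to $l>0$.

(a) Every $s\in H^0(\cO_Z(-l))$ has a $\theta$--variation.

(b) Let $t'\mapsto p(t')$ be a holomorphic section of some $\cE_v\to T$ near $t$, with
$p:=p(t)\notin Q$. There is a vector $\xi\in T_pE_v$, independent of $l$, with the following property.
If $p(t')$ is a base point of $\cO(-l)$ for all $t'$ near $t$, then every $\theta$--variation $\sigma$
of every $s\in H^0(\cO_Z(-l))$ satisfies
\begin{equation}\label{eq:lin}
\sigma(p)+d_ps(\xi)=0.
\end{equation}
If $p(t')$ is a node of $E_{t'}$ for all $t'$, then $\xi=0$.
\end{lemma}

Equation (\ref{eq:lin}) holds in the fibre of $\cO(-l)$ at $p$. The differential is well defined
since $s(p)=0$.

\begin{proof}
The collection $\theta$ is a \v Cech cocycle for the covering of $Z$ by $Z\setminus Q$ and small discs
around the points of $Q$. The map $H^1(\Theta)\to H^1(\Theta_Z)$ is onto, because $H^2$ vanishes on
$\tX$. By completeness, $[\theta]$ is the image of a tangent vector $\tau\in T_tT$, which we fix.

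Pull the family back to $\C[\epsilon]/(\epsilon^2)$ along $\tau$. The resulting deformation of $Z$,
together with its subspaces $E_v$ and its sheaves $\cO_Z(-l)$, is obtained by gluing the trivial
deformations of $Z\setminus Q$ and of the discs by $1+\epsilon\theta$. In the trivialization over
$Z\setminus Q$, the global sections of the deformed sheaf are exactly the expressions
$s+\epsilon\sigma$ with $\sigma$ a $\theta$--variation of $s$.

Near $t$ the function $h^1(\cO_Z(-l))$ is constant, hence so is $h^0(\cO_Z(-l))$. By Grauert's theorem
the spaces of sections form a vector bundle whose formation commutes with base change. So every $s$
extends over a neighbourhood of $t$, which gives (a). Moreover, every $s+\epsilon\sigma$ is the
restriction of a holomorphic family of sections.

Under the hypothesis of (b), such a family vanishes along $p(t')$. Hence $s+\epsilon\sigma$ vanishes
at the $\C[\epsilon]$--point induced by $p(t')$. In the trivialization this point is $p+\epsilon\xi$,
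with $\xi$ tangent to $E_v$, and its vanishing is (\ref{eq:lin}). If the section lies on two
components, then $\xi$ is tangent to both, so $\xi=0$.
\end{proof}

\begin{para}\label{par:free}
Suppose that $s\in\cF(l)$ generates $\cO(-l)$ at a smooth point $q\in E_v$ of $E$, and that $l_v>0$.
With $E=\{x=0\}$ we have
$$x\partial_x(s)\equiv l_v\,s\pmod{x^{l_v+1}}.$$
So $x\partial_x(s)$ is a generator as well. Consequently, \emph{every meromorphic germ of $\cO_Z(-l)$
at $q$ equals $\theta(s)$ for some meromorphic germ $\theta$ of $\Theta_Z$.}
\end{para}

\section{The divisorial filtration of the generic structure}\label{s:filt}

\subsection{}
For rational homology sphere links the statements of this section are contained in \cite{NNII}.

\begin{proposition}\label{prop:van}
If $t\in T^\circ$ and $l\in\cS_{an}(\tX_t)$, then $H^1(\tX_t,\cO(-l))=0$.
\end{proposition}

\begin{proof}
Take $Z$ adapted to $l$, and $f\in\cF(l)$ of order exactly $l_v$ along each $E_v$. On each $E_v$ choose
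a smooth point $q_v$ of $E$ where $f$ generates $\cO(-l)$, and put $Q=\{q_v\}_v$. Transversal discs
through these points cut out an ample divisor on $Z$. By Serre vanishing, every class in
$H^1(\cO_Z(-l))$ is represented by meromorphic germs at the points of $Q$.

By \ref{par:free} these germs have the form $\theta(f)$. By Lemma \ref{lem:first}(a) they are the
principal parts of a global meromorphic section. So the class is zero, and we conclude by
(\ref{eq:adapted}).
\end{proof}

\begin{corollary}\label{cor:filt}
If $t\in T^\circ$ and $l>0$, then $\fh(l)=p_g+\chi^*(l)$ and $s(l)=\overline l$. In particular,
$\cS_{an}=\cS_\Gamma$ and $\fm=\cF(Z_\Gamma)$. For $l\in\cS_\Gamma$, the image of $\cF(l)$ in
$H^0(\cO_{E_v}(-l))$ has dimension one exactly when $v\in B(l)$.
\end{corollary}

\begin{proof}
Let $l'\geq l$. By (\ref{eq:h}) and Proposition \ref{prop:van},
$$p_g+\chi(s(l))=\fh(s(l))=\fh(l)\leq\fh(l')\leq p_g+\chi(l').$$
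Hence $\chi(s(l))=\chi^*(l)$. If also $\chi(l')=\chi^*(l)$, then $\cF(l')=\cF(l)$, and so
$l'\leq s(l)$. This proves $s(l)=\overline l$. The image in the last statement has dimension
$\fh(l+E_v)-\fh(l)=\chi^*(l+E_v)-\chi(l)$.
\end{proof}

\section{The base points and the multiplicity}\label{s:base}

\subsection{Preparation}\label{ss:prep}
Let $l,l'\in\cS_\Gamma$. By (\ref{eq:h}), the differences $\fh(l+E_v)-\fh(l)$ are constant near any
point of $T^\circ$. So $\cO(-l)$ has no fixed components over a dense open subset of $T$, and there its
base points form an analytic subset of $\cE$ which is finite over $T$. The same is true for $l'$, and
for the set of nodes of the curves $E_t$.

Outside a further nowhere dense subset, the union of these three analytic sets is locally a disjoint
union of sections over $T$, and each of the three is a union of some of these sections. We remove the
exceptional subsets for all pairs $(l,l')$ from $T^\circ$, and we fix a remaining parameter $t$.

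Thus every base point of $\cO(-l)$ on $\tX=\tX_t$ extends to a holomorphic section of base points. If
it is a node, or a base point of $\cO(-l')$ too, then it stays so along the section. Hence Lemma
\ref{lem:first}(b) applies to it.

\begin{proposition}\label{prop:base}
Let $l,l'\in\cS_\Gamma$, and let $p\in E_v$ be a base point of $\cO(-l)$.

(a) The point $p$ is not a node of $E$.

(b) For every $s\in\cF(l)\setminus\cF(l+E_v)$, the induced section of $\cO_{E_v}(-l)$ has a simple
zero at $p$.

(c) If $l'_v\neq l_v$, then $p$ is not a base point of $\cO(-l')$.
\end{proposition}

\begin{proof}
Take $Z$ adapted to $l$ and $l'$.

(a) Choose $f$ and $Q$ as in the proof of Proposition \ref{prop:van}. By ampleness, $\cO_Z(-l)$ has a
meromorphic section $\sigma$, holomorphic outside $Q$, with $\sigma(p)\neq0$. By \ref{par:free} there
is $\theta$ with $\theta(f)=\sigma$ near $Q$. Then $\sigma$ is a $\theta$--variation of $f$. If $p$
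were a node, then $\xi=0$, and (\ref{eq:lin}) would give $\sigma(p)=0$.

(b) Choose a smooth point $q\in E_v$ of $E$ where $s$ generates $\cO(-l)$. The kernel of the
restriction of $\cO_Z(-l)$ to $Z-Z_vE_v$ is a line bundle on $Z_vE_v$, and by (a) it coincides with
$\cO_Z(-l)$ near $p$. A transversal disc through $q$ is ample on $Z_vE_v$. Therefore:
\begin{equation}\label{eq:sigma}
\mbox{$\cO_Z(-l)$ has a meromorphic section $\sigma$, holomorphic outside $q$, with $\sigma(p)\neq0$.}
\end{equation}
Take $Q=\{q\}$ and, by \ref{par:free}, a germ $\theta$ with $\theta(s)=\sigma$ near $q$. Then
(\ref{eq:lin}) gives $d_ps(\xi)=-\sigma(p)\neq0$, with $\xi$ tangent to $E_v$.

(c) Suppose that $p$ is a base point of both bundles. Choose $f\in\cF(l)$ and $s\in\cF(l')$ of orders
exactly $l_v$ and $l'_v$ along $E_v$. In coordinates at $p$ with $E=\{x=0\}$, write
$$f=x^{l_v}\big(f_0(y)+O(x)\big),\qquad s=x^{l'_v}\big(s_0(y)+O(x)\big).$$
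By (b), both $f_0$ and $s_0$ have a simple zero at $y=0$. Consider the homomorphism of rank two bundles
$$\Theta\longrightarrow\cO(-l)\oplus\cO(-l'),\qquad\theta\mapsto(\theta(f),\theta(s)).$$
Its determinant along $E_v$ is
$$l_vf_0s_0'-l'_vs_0f_0'=(l_v-l'_v)f_0'(0)s_0'(0)\,y+O(y^2),$$
which is not identically zero. So the homomorphism is invertible at a general point $q\in E_v$.

Take $\sigma$ as in (\ref{eq:sigma}), but for the sheaf $\cO_Z(-l')$. There is a meromorphic germ
$\theta$ at $q$ with $\theta(f)=0$ and $\theta(s)=\sigma$. Then $0$ is a $\theta$--variation of $f$,
and $\sigma$ is one of $s$. Apply (\ref{eq:lin}) to both, with the same vector $\xi\in T_pE_v$. The
first equation is $d_pf(\xi)=0$, whence $\xi=0$. The second then gives $\sigma(p)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
The first assertion is Corollary \ref{cor:filt}. Fix $l\in\cS_\Gamma$, and let $W_v$ be the image of
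$\cF(l)$ in $H^0(\cO_{E_v}(-l))$.

If $E_v$ contains a base point $p$, then by Proposition \ref{prop:base}(b) the first derivative at $p$
is an injective linear form on $W_v$. So $\dim W_v=1$, that is, $v\in B(l)$. Conversely, if
$\dim W_v=1$, then all the zeros of its generator are base points. By Proposition
\ref{prop:base}(a) and (b) they are smooth points of $E$ and simple zeros. Their number is therefore
$\deg\cO_{E_v}(-l)=-(l,E_v)$. This proves (a).

Let $p\in E_v$ be a base point, and put $l':=\overline{l+E_v}\in\cS_\Gamma$. By Corollary
\ref{cor:filt},
$$\cF(l)=\C f\oplus\cF(l')\qquad\mbox{for any } f\in\cF(l)\setminus\cF(l+E_v).$$
By Proposition \ref{prop:base}(b), $x$ and $y:=f/x^{l_v}$ are coordinates at $p$. Since $l'_v>l_v$,
Proposition \ref{prop:base}(c) shows that $\cF(l')$ generates $(x^{l'_v})$ at $p$. Hence
$\cF(l)\cO_{\tX,p}=x^{l_v}\cdot(x^{t_v(l)},y)$, which proves (b).

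Blow up a base point with ideal $(x^k,y)$. The cycle of $\cF(l)$ becomes its total transform plus the
new exceptional curve, so its self-intersection drops by one. If $k>1$, the new curve carries a single
base point, with ideal of the form $(x^{k-1},y)$. If $k=1$, it carries none. Thus $\cF(l)$ becomes
invertible after $-\sum_{v\in B(l)}t_v(l)(l,E_v)$ blow ups, and (c) follows from the last sentence of
\ref{ss:not}. Formula (\ref{eq:mult}) is the case $l=Z_\Gamma$. \qed

\section{Example. The case of an irreducible exceptional curve}\label{s:ex}

\subsection{}
Let $E$ be a smooth curve of genus $g\geq1$ with $(E,E)=-d$. Then
$\chi((k+1)E)-\chi(kE)=kd+1-g$, so $Z_\Gamma=\lceil g/d\rceil E$. The set $B(Z_\Gamma)$ is nonempty
exactly when $d$ divides $g$, and then $t_v(Z_\Gamma)=1$. Hence the generic multiplicity is
\begin{equation}
\mult(X,o)=\begin{cases}d\,\lceil g/d\rceil^2&\mbox{if }d\nmid g,\\
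g(g+d)/d&\mbox{if }d\mid g.\end{cases}
\end{equation}
For $g=1$ this is $\max\{2,d\}$, in agreement with \cite{La77}.

\begin{remark}
The generic value is neither an upper nor a lower bound for the multiplicity on a fixed graph. Take
$g=2$. For $d=3$ the generic multiplicity is $3$, while the cone defined by $\omega_E(p)$ has a base
point and multiplicity $4$. For $d=1$ the generic multiplicity is $6$, while the double point
$z^2=y^5+x^{10}$ has the same graph.
\end{remark}

\section{The embedding dimension}\label{s:edim}

\subsection{Reduction to quadrics}
Let $\cN:=\cO_E(-E)$. It has degree $d_v:=-(E,E_v)$ on $E_v$, and total degree $d:=-(E,E)$. Put
$n:=\chi(2E)-\chi(E)$, which is the Euler characteristic of $\cN$, and
$$I_2(\cN):=\ker\big(\Sym^2H^0(E,\cN)\to H^0(E,\cN^{2})\big).$$

\begin{proposition}\label{prop:edim}
If the analytic structure is generic and $\fm\cO_{\tX}=\cO(-E)$, then
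$$\edim(X,o)=2n+d-\binom{n+1}{2}+\dim I_2(\cN).$$
\end{proposition}

\begin{proof}
For every $k\geq1$ we have $kE\in\cS_{an}$, so $H^1(\cO(-kE))=0$ by Proposition \ref{prop:van}. Hence
$H^1(\cN^k)=0$, and $\cF(kE)/\cF((k+1)E)=H^0(\cN^k)$ has dimension $n+(k-1)d$.

Two general elements $f_1,f_2\in\fm$ generate $\cO(-E)$. As in Castelnuovo's pencil trick, their Koszul
sequence
$$0\to\cO(-E)\to\cO(-2E)^{\oplus2}\to\cO(-3E)\to0$$
gives $\cF(3E)=(f_1,f_2)\cF(2E)\subset\fm^2$. Now $\fm/\cF(3E)$ has dimension $2n+d$, and its subspace
$\fm^2/\cF(3E)$ is the image of $\Sym^2H^0(\cN)$ in $H^0(\cN^2)$.
\end{proof}

\begin{para}\label{par:gg}
The condition $\fm\cO_{\tX}=\cO(-E)$ holds whenever $\cN$ is globally generated and $H^1(\cN)=0$.
Indeed, each $\cN^k$ with $k\geq1$ is then a quotient of a sum of copies of $\cN$, so $H^1(\cN^k)=0$.
The theorem on formal functions gives $H^1(\cO(-2E))=0$, and so $\fm\to H^0(\cN)$ is onto.
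\end{para}

\begin{lemma}\label{lem:pic}
Assume that all the $E_v$ are rational, of valency $\leq3$. Then, for the generic analytic structure,
$\dim I_2(\cN)$ equals its value for a general line bundle of multidegree $(d_v)_v$ on $E$.
\end{lemma}

\begin{proof}
The curve $E$ has no moduli, so locally $\cE\simeq E\times T$. Let $G$ be the identity component of
${\rm Aut}(E)$, and consider the map $G\times T\to\Pic(E)$, $(\gamma,t)\mapsto\gamma^*\cN_t$.

A cocycle $\theta=a\,x\partial_x$ as in \ref{ss:first} acts trivially on $\cO_E$, and acts on $\cN$ as
multiplication by $a$. So it leaves $E$ undeformed and deforms $\cN$ by the class
$[a]\in H^1(\cO_E)$, and every class arises in this way. By completeness, the above map is a
submersion. The function $\dim I_2$ is constructible and $G$--invariant on the component of $\Pic(E)$
in question. Hence it takes its general value at $\cN_t$ for all $t$ in a dense open set.
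\end{proof}

\subsection{Curves attached to line constructions}\label{ss:lines}
We use nodal curves made of lines, in the manner of the graph curves of \cite{BE}. A \emph{line
construction} is a finite list of formal points and lines, obtained as follows. One starts with $n$
initial points. At each step one chooses two existing points, adds a line through them, and optionally
adds one new point on this line. We assume that the resulting incidence graph is connected and
contains a line.

We attach to it a nodal curve $E$. For each line take a copy of $\PP^1$, with $d_v=1$. For each point
that lies on $k$ lines take a chain of $k$ copies of $\PP^1$, with $d_v=0$, and attach one of these
lines to each member of the chain. All valencies are $\leq3$. Define
$$(E_v,E_v):=-d_v-({\rm valency\ of\ }v)\geq-4.$$
Then $(E,E_v)=-d_v\leq0$, with strict inequality for some $v$. So the graph $\Gamma$ is negative
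definite.

Let $\cN$ be any line bundle of multidegree $(d_v)_v$ on $E$. It is trivial on each chain. On a line, a
section of $\cO_{\PP^1}(1)$ is freely and uniquely determined by its values at the two chosen points,
and it determines the value at the new point. By induction on the steps, $H^1(\cN)=0$, and evaluation at
the initial points identifies $H^0(\cN)$ with $\C^n$.

Thus each point gives a vector of $V:=H^0(\cN)^*$, up to a scalar, and the initial points form a basis.
A new point on the line through $p$ and $p'$ is $\alpha p+\beta p'$ with $\alpha\beta\neq0$. The ratio
$\alpha:\beta$ can be prescribed at each step, independently of the earlier ones, by changing the gluing
of $\cN$ at a node of that line.

Assume that each line joins two linearly independent vectors, for every $\cN$. Then $\cN$ is globally
generated, so $\Gamma\in\cG$ by \ref{par:gg} and Theorem \ref{th:A}. Moreover,
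\begin{equation}\label{eq:quadrics}
I_2(\cN)=\{\mbox{quadratic forms on $V$ which vanish on all the lines}\}.
\end{equation}

\subsection{Proof of Theorem \ref{th:B}}

\begin{para}\label{par:simple} {\bf From a matrix to a graph.}
By Lemma \ref{lem:simple} we may replace the system $Az=0$ by a system of the form
\begin{equation}\label{eq:simple}
\sum_{\kappa\in P_j}y_\kappa\,z_{u(j,\kappa)}=0\qquad(j\in J).
\end{equation}
Here $\{z_u\}_{u\in U}$ are the unknowns, $\{y_\kappa\}_{\kappa\in P}$ are independent indeterminates,
$P_j\subset P$ and $u(j,\kappa)\in U$. So each indeterminate occurs at most once in each equation.

Order $C:=J\times P$ lexicographically, and denote the successor of $c$ by $c^+$. As initial points take
$$e_0,\quad e_\alpha\ \ (\alpha\in U\sqcup P),\qquad\mbox{and}\qquad f_c\ \ (c\in C).$$
The $e$'s span a subspace $V_1$, the $f$'s span $V_2$, and $V=V_1\oplus V_2$. Join every two $e$'s by a
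line, and every two $f$'s. Next add the following points, each on a line of its own:
\begin{itemize}
\item $a_\alpha$ on a line through $e_0$ and $e_\alpha$, for each $\alpha\in U\sqcup P$;
\item $b_c$ on a line through $f_c$ and $f_{c^+}$, for each $c$ but the last;
\item a point $g$ which is a combination of all the $e_\kappa$, $\kappa\in P$, obtained by adjoining
them one at a time.
\end{itemize}
Rescale the $e_\alpha$, and then the $f_c$ in order. Up to scalars we obtain
$$a_\alpha=e_0-e_\alpha,\qquad b_c=f_c-f_{c^+},\qquad g=\sum_{\kappa\in P}y_\kappa e_\kappa.$$
By \ref{ss:lines}, for general $\cN$ the vector $(y_\kappa)_\kappa$ is general.

Finally, join the following pairs of points by lines:
\begin{enumerate}
\item $(e_u,b_c)$, for all $u\in U$ and all $c$;
\item $(e_\kappa,b_c)$, for all $\kappa\in P$ and all $c$ with the same $J$--coordinate as $c^+$;
\item $(a_\kappa,f_c)$, for each $c=(j,\kappa)$;
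\item for each $c=(j,\kappa)$: the pair $(a_{u(j,\kappa)},f_c)$ if $\kappa\in P_j$, and $(e_0,f_c)$
otherwise;
\item $(g,f_c)$, for all $c$.
\end{enumerate}
This line construction is connected and has polynomial size. Each of its lines joins independent
vectors. So it defines a graph $\Gamma\in\cG$.

We compute (\ref{eq:quadrics}). A quadratic form that vanishes on all the coordinate lines of $V_i$
vanishes on $V_i$. Hence $I_2(\cN)$ is the space of bilinear forms $H$ on $V_1\times V_2$ which vanish
on the pairs (1)--(5).

Condition (1) says that $H(e_u,f_c)$ is independent of $c$; call it $z_u$. Condition (2) says that
$H(e_\kappa,f_{(j,\kappa')})$ is independent of $\kappa'$; call it $w_{j\kappa}$. Condition (3) says that
$H(e_0,f_{(j,\kappa)})=w_{j\kappa}$. Then (4) reads
$$w_{j\kappa}=z_{u(j,\kappa)}\ \ \mbox{if }\kappa\in P_j,\qquad w_{j\kappa}=0\ \ \mbox{otherwise}.$$
So the forms satisfying (1)--(4) correspond bijectively to the vectors $(z_u)_{u\in U}$. For such a form,
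(5) says that $\sum_\kappa y_\kappa w_{j\kappa}=0$ for each $j$, which is (\ref{eq:simple}).

Therefore $\dim I_2(\cN)=\dim\ker A$ for general $\cN$. By Lemma \ref{lem:pic} and Proposition
\ref{prop:edim}, the generic singularity with graph $\Gamma$ has embedding dimension $N+\dim\ker A$.
Here $N=2n+d-\binom{n+1}{2}$, where $n$ is the number of initial points and $d$ is the number of lines.
\end{para}

\begin{para} {\bf From a graph to a matrix.}
Let $\Gamma\in\cG$, so that $0\leq d_v\leq4$. Place the nodes of each $E_v$ among $0,1,\infty$, and put
$W:=\bigoplus_vH^0(\cO_{\PP^1}(d_v))$. A line bundle $\cN$ of multidegree $(d_v)_v$ is given by one gluing
constant for each node. Then $H^0(\cN)$ is the kernel of a map $R$ on $W$, with one row for each node,
whose entries are integral affine linear functions of the gluing constants.

The space $I_2(\cN)$ consists of the tensors $q\in W\otimes W$ such that $q$ is symmetric,
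$(R\otimes1)q=0$, and for every $v$ the $(v,v)$--block of $q$ maps to zero in
$H^0(\cO_{\PP^1}(2d_v))$. The matrix $A$ of this linear system has polynomial size and integral affine
linear entries. By Lemma \ref{lem:pic} and Proposition \ref{prop:edim}, it has the required property,
with $N=2n+d-\binom{n+1}{2}$. \qed
\end{para}

\section{Appendix. A lemma on linear systems}

\subsection{}
The normal form used in \ref{par:simple} comes from the usual device of naming all intermediate values,
cf.\ \cite{Valiant}.

\begin{lemma}\label{lem:simple}
Let $A$ be a matrix of integral affine linear polynomials in $x_1,\dots,x_m$. One can construct in
polynomial time a system of the form (\ref{eq:simple}) whose space of solutions has dimension
$\dim\ker A$.
\end{lemma}

\begin{proof}
Evaluate the entries of $Az$ by additions, sign changes and multiplications by the $x_i$. Treat the
integer coefficients by repeated doubling, and introduce a new unknown for each intermediate value. The
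new unknowns are uniquely determined by $z$. We obtain a system of polynomial size with equations of two
types:
$$z'+x_iz=0,\qquad\qquad z_1+\dots+z_k=0\quad(1\leq k\leq3),$$
where in the second type an unknown may be repeated.

Take independent indeterminates $y_0,y_1,y_2,y_3,y'_1,\dots,y'_m$, and substitute $x_i=y'_i/y_0$. This
does not change the rank. An equation of the first type becomes $y_0z'+y'_iz=0$. For each equation of the
second type introduce new unknowns $w_1,\dots,w_k$, and replace it by
$$y_0z_i+y_iw_i=0\quad(1\leq i\leq k),\qquad y_1w_1+\dots+y_kw_k=0.$$
The first $k$ equations determine the $w_i$, and the last one is then equivalent to
$z_1+\dots+z_k=0$. Now each indeterminate occurs at most once in each equation.
\end{proof}

\end{document}
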